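\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Hm}{H_{\max}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Universality and existence of the Q-process]{Universality and existence of the Q-process for spatially dependent superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

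\begin{abstract}
We study spatially dependent superprocesses conditioned to be large, without any ergodicity assumption. If the mean semigroup is critical and recurrent, possibly null recurrent, all hereditary conditionings (long survival, large mass, large width, large range) give the same local limit. This fails in the transient case. For quadratic branching, one may also condition on the total mass lying in an arbitrarily small set. For a uniformly elliptic motion on $\R^d$ with bounded coefficients and bounded growth rate, the Q-process exists for every branching coefficient leading to extinction if and only if the principal eigenvalue is zero and the positive harmonic function is unique. We also prove convergence of the Williams measures without product criticality.
\end{abstract}

\maketitle

\section{Introduction}

A critical Galton--Watson tree conditioned to be large looks, near its root, like the size-biased tree of Kesten \cite{Ke86}, and the meaning given to ``large'' hardly matters. Abraham and Delmas \cite{AD14} proved this for a wide class of conditionings. He \cite{He} proved it for every conditioning with a natural monotonicity property, and also for L\'evy trees and continuous state branching processes. For finitely many types, see Abraham, Delmas and Guo \cite{ADG}, Stephenson \cite{St}, and Bernard and Stephenson \cite{BS}.

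The oldest of these conditionings is survival up to a remote time. Its limit is the Q-process of Lamperti and Ney \cite{LN}. For superprocesses with a homogeneous branching mechanism, it was constructed by Roelly and Rouault \cite{RR} and described through an immortal particle by Evans \cite{Ev}. In that case the total mass is a Markov process, so the spatial motion plays no part in the conditioning.

When the branching mechanism depends on space, the conditioning acts on the motion. Champagnat and Roelly \cite{CR} treated finitely many types. Delmas and H\'enard \cite{DH} obtained the Q-process of a superdiffusion from a Williams' decomposition. They assume that the ground state is unique, that it lies between two positive constants, and that the operator is product critical, so that the spine is positive recurrent. Later works allow general branching mechanisms, and assume that the normalized mean semigroup converges uniformly to equilibrium: see Ren, Song and Sun \cite{RSS}, Liu, Ren, Song and Sun \cite{LRSS}, and Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}. In all these works, ergodicity is used to estimate the survival probability. This leaves out a model as simple as super-Brownian motion on $\R^d$ with its growth rate modified on a compact set.

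Our aim is to find what the conditioned limit really depends on. We show that its universality is a matter of recurrence, and that its existence is a matter of a Liouville property.

\medskip

Let $X$ be a superprocess on a Polish space $E$, with laws $\P_\mu$, canonical measures $\N_x$, mean semigroup $(M_t)$ and extinction time $\Hm$. If $\phi>0$ satisfies $M_t\phi=\e^{-\lambda t}\phi$, define the size-biased laws by
\begin{equation}\label{eq:Q}
\frac{d\Q^{\phi}_x}{d\N_x}\Big|_{\F_t}=\frac{\e^{\lambda t}X_t(\phi)}{\phi(x)},
\qquad
\frac{d\Q^{\phi}_\mu}{d\P_\mu}\Big|_{\F_t}=\frac{\e^{\lambda t}X_t(\phi)}{\mu(\phi)}.
\end{equation}
Suppose the motion has generator $\mL$ and the branching mechanism is $\psi(x,z)=\beta(x)z+\alpha(x)z^2$. Then $\Q_x^\phi$ is obtained by running a spine $Y$ with semigroup $g\mapsto \e^{\lambda t}M_t(\phi g)/\phi$ and grafting on it copies of $X$ at rate $2\alpha(Y_s)\,ds\,\N_{Y_s}$, see \cite{EK,DH}. We shall only use \eqref{eq:Q}.

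Call an event \emph{hereditary} if it holds for a population as soon as it holds for the descendants of a part of this population, taken at any time (Definition \ref{def:her}). Surviving until time $T$, producing a total mass larger than $r$, exceeding size $r$ and visiting a given open set are hereditary events. So are their unions and intersections. The following statement summarizes Theorem \ref{th:univ}, Proposition \ref{prop:trans} and Theorem \ref{th:mass}.

\begin{theo*}[Universal local limit]
Assume that $M_t\phi_0=\phi_0$ for some $\phi_0>0$, and that the corresponding spine is Harris recurrent, with $\sigma$-finite invariant measure $\pi$. Let $(A_n)$ be hereditary events such that $0<\N_x[A_n]\to0$ for all $x$. Then, for every $t>0$,
\[
\sup_{B\in\F_t}\big|\N_x[B\mid A_n]-\Q_x^{\phi_0}(B)\big|\longrightarrow0
\]
in $\pi$-measure as a function of $x$. For a quadratic superprocess as in \cite{DH} which dies out, the same holds when the total mass is conditioned to lie in Borel sets of positive length, however small, which tend to infinity.

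If instead the mean semigroup is transient and $X$ dies out, the hereditary conditionings have no common limit.
\end{theo*}

In the first assertion, $\pi$ may be infinite, $\phi_0$ and $1/\phi_0$ may be unbounded, and the branching may be non-local with only a first moment. The proof also covers Galton--Watson trees with countably many types.

\medskip

We next turn to the Q-process of a superdiffusion. Let $\lambda_0$ be the generalized principal eigenvalue of $\beta-\mL$. We say that the \emph{Liouville property} holds if $(\beta-\mL)\phi=\lambda_0\phi$ has a unique positive solution $\phi_0$, up to a constant factor. We say that the Q-process \emph{exists} if $\P_\mu(\,\cdot\mid\Hm>T)$ converges weakly on every $\F_t$ as $T\to\infty$, for every compactly supported $\mu\ne0$. The next result is Theorem \ref{th:exist} together with Corollary \ref{cor:iff}.

\begin{theo*}[Existence of the Q-process]
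Let $\mL$ be uniformly elliptic on $\R^d$ with bounded coefficients, let $\beta$ be bounded, and let $\lambda_0\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] The Q-process exists for every $\alpha>0$ for which $X$ dies out.
\item[(ii)] $\lambda_0=0$ and the Liouville property holds.
\end{itemize}
In this case the Q-process is $\Q^{\phi_0}_\mu$, and the convergence holds in total variation on every $\F_t$. If $\mL-\beta$ is critical, this conclusion holds on any domain, with no global bound on the coefficients of $\mL$.
\end{theo*}

Non-existence already occurs in dimension one, with $\beta=0$ and a smooth $\alpha$ with values in $[1/3,1]$, see Section \ref{sec:exdiff}.

Finally, let $\N_x^{(T)}$ be the law of $X$ given $\Hm=T$, which is the object of the Williams' decomposition of \cite{DH}. The following statement is contained in Theorem \ref{th:will} and Remark \ref{rem:H5}.

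\begin{theo*}[Convergence of the Williams measures]
Let $\mL$ and $\beta$ be as in the previous Theorem, assume the Liouville property, and let $\alpha$ lie between two positive constants. Suppose either that $\phi_0$ lies between two positive constants, or that $\lambda_0>0$ and $\mL=\frac12\nabla\cdot a\nabla$. Then $\N_x^{(T)}$ converges to $\Q_x^{\phi_0}$ in total variation on every $\F_t$.
\end{theo*}

\begin{rem}
Consider a super-Brownian motion which dies out, with $\beta$, $\alpha$ and $1/\alpha$ bounded. By the last two Theorems, its Q-process exists under the Liouville property alone. The other two spectral assumptions of \cite{DH} are not needed.
\end{rem}

\begin{rem}
The idea that a lower bound on the conditioned law is enough, because the limit has mass one, is taken from He \cite{He}. With one type, the probabilities $\N_x[A_n]$ cancel in this bound. With a general type space they form a sequence of unknown functions, and the new point is that recurrence determines their shape. We never compute their order of magnitude.
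\end{rem}

\begin{rem}
Our results have the following limits. On a general state space, convergence is proved in measure and not at every starting point. Our Theorem on Williams measures requires bounded coefficients, which \cite{DH} does not require of $\mL$, and for $\lambda_0=0$ it keeps their assumption on $\phi_0$. We do not study the process seen backward from its extinction time.
\end{rem}

\textbf{Outline.} Section \ref{sec:not} lists the properties of superprocesses that we use. The universal limit is obtained in Section \ref{sec:univ}, and the conditioning on the total mass is treated in Section \ref{sec:mass}. Section \ref{sec:diff} is devoted to superdiffusions: existence of the Q-process, non-existence, then the Williams measures. Section \ref{sec:ex} applies the results to trees with countably many types and to explicit superdiffusions.

\section{Notations and definitions}\label{sec:not}

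We use the following notations.
\begin{itemize}
\item $E$ is a Polish space, and $\mu(f)=\int f\,d\mu$.
\item $\Omega$ is the set of right continuous paths from $(0,\infty)$ to the finite measures on $E$. The canonical process is $X$, the shifts are $\theta_t$, and $\F_t=\sigma(X_s,\,s\le t)$.
\item $\Hm=\sup\{t:X_t\ne0\}$, and $\sigma_f=\int_0^\infty X_s(f)\,ds$ for $f\geq0$.
\item $\|Q-Q'\|_t=\sup_{B\in\F_t}|Q(B)-Q'(B)|$.
\end{itemize}

The superprocess is given by its laws $\P_\mu$ and by a measurable family of $\sigma$-finite measures $\N_x$ on $\Omega$. The null measure is absorbing. Section \ref{sec:univ} uses only the following three properties.
\begin{itemize}
\item[(B1)] Under $\P_\mu$, $X$ is the sum of the atoms of a Poisson point measure with intensity $\int\mu(dx)\,\N_x$.
\item[(B2)] For $t>0$, $F\ge0$ and $\F_t$-measurable $G\ge0$, we have $\N_x[G\;F\circ\theta_t]=\N_x[G\;\E_{X_t}[F]]$.
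\item[(B3)] $M_tf(x)=\N_x[X_t(f)]$ defines a semigroup of finite kernels.
\end{itemize}
They hold in the setting of \cite{DH}, see \cite[Section II.7]{Pe}. There $\psi(x,z)=\beta(x)z+\alpha(x)z^2$, the functions $\beta$, $\alpha$ and $1/\alpha$ are bounded and continuous, and
\[
M_tf(x)=\rE_x\big[\e^{-\int_0^t\beta(Y_s)\,ds}f(Y_t)\big],
\]
where $Y$ is the spatial motion. They also hold for general branching mechanisms with finite mean when $\P_{\delta_x}(X_t=0)>0$ for all $x$ and $t>0$, see \cite{DK} and \cite[Chapter 8]{Li}.

We set $v_t(x)=\N_x[\Hm>t]$, so that $\P_\mu(\Hm\le t)=\e^{-\mu(v_t)}$. We shall often assume:

\medskip\noindent
$(H1)$ \textbf{The process dies out: $v_t(x)\to0$ as $t\to\infty$, for every $x$.}
\medskip

\begin{defi}\label{def:her}
A measurable function $F:\Omega\to[0,1]$ is a \emph{hereditary weight} if $F\circ\theta_t\le F$ for all $t$, and
\[
1-F\Big(\sum_i\omega^i\Big)\le\prod_i\big(1-F(\omega^i)\big)
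\]
for every finite or countable family of paths whose sum is in $\Omega$. An event is hereditary if its indicator function is a hereditary weight.
\end{defi}

The events $\{\Hm>T\}$, $\{\sigma_f>r\}$ and $\{\sup_tX_t(O)>r\}$, with $O$ open and $r\geq0$, are hereditary. So is the weight $1-\e^{-\sigma_f}$, which corresponds to conditioning on the presence of a Poissonian mark. When $0<\N_x[F]<\infty$, we write $\N_x^F$ for the probability measure $F\cdot\N_x/\N_x[F]$.

\begin{lem}\label{lem:her}
Let $F$ be a hereditary weight and $u(x)=\N_x[F]$. For $t>0$ and $\F_t$-measurable $G\geq0$,
\[
\N_x[GF]\ge\N_x\big[G\,(1-\e^{-X_t(u)})\big].
\]
\end{lem}

\begin{proof}
By (B1) and the exponential formula, $\E_\mu[1-F]\le\e^{-\mu(u)}$. Now use $F\geq F\circ\theta_t$ and (B2).
\end{proof}

All our limits will come from a one-sided form of Scheff\'e's lemma.

\begin{lem}\label{lem:sch}
Let $m$ be a measure and let $Q_n$ be probability measures with $Q_n\ge D_n\cdot m$, where $D_n\geq 0$. If $\liminf D_n\ge D\ge0$ $m$-a.e.\ and $m(D)=1$, then $Q_n\to D\cdot m$ in total variation.
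\end{lem}

\begin{proof}
Both measures have mass one, so their distance is $\sup_B\,(m(D\ind_B)-Q_n(B))$. This is at most $m((D-D_n)_+)$, which tends to $0$ by dominated convergence.
\end{proof}

We shall combine it with the following consequence of Fatou's lemma. If $c_n\to0$, $f_n\geq0$ and $\liminf f_n/c_n\ge f\geq 0$ pointwise, then for every measure $\mu$,
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\frac{1-\e^{-\mu(f_n)}}{c_n}\ge\mu(f).
\end{equation}

\section{A universal local limit}\label{sec:univ}

Section \ref{sec:almost} contains a rigidity property of recurrent kernels. It is applied to conditioned superprocesses in Section \ref{sec:rec}. The transient case is considered in Section \ref{sec:transient}.

\subsection{Almost superharmonic functions}\label{sec:almost}

Our assumption on the mean semigroup is the following.

\medskip\noindent
$(H2)$ \textbf{There is a measurable $\phi_0:E\to(0,\infty)$ with $M_t\phi_0=\phi_0$ for all $t$, such that the Markov kernel}
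\[
U=\int_0^\infty\e^{-t}P_t^{\phi_0}\,dt,\qquad\text{where } P^{\phi_0}_tg=M_t(\phi_0g)/\phi_0,
\]
\textbf{is Harris recurrent.}
\medskip

Let $\pi$ be the $\sigma$-finite invariant measure of $U$. From any starting point, the chain with kernel $U$ visits a.s.\ every set of positive $\pi$-measure. We fix a probability measure $\nu$ equivalent to $\pi$. Convergence in $\pi$-measure means convergence in $\nu$-probability. It implies convergence at every atom of $\pi$.

The measures $U^k(x,\cdot)$, $k\geq1$, are all equivalent. Hence $U$ is aperiodic, and $\pi(B)>0$ implies $U(x,B)>0$ for every $x$. We use two classical facts on Harris chains, which hold in the null recurrent case too, see \cite{Nu}. First, a bounded function $g$ such that $Ug\le g$ $\pi$-a.e.\ is $\pi$-a.e.\ constant. Second, by Orey's theorem, for every $x$,
\begin{equation}\label{eq:orey}
\varepsilon_k(x):=\sup_{0\le g\le2}|U^kg(x)-\nu(U^kg)|\;\xrightarrow[k\to\infty]{}\;0.
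\end{equation}

\begin{lem}\label{lem:rigid}
Assume $(H2)$. Let $g_n:E\to[0,2]$ be measurable functions such that $e_n=(Ug_n-g_n)_+$ tends to $0$ pointwise. Then $\liminf\,(g_n(x)-\nu(g_n))\ge0$ for every $x$, and $g_n-\nu(g_n)\to0$ in $L^1(\nu)$.
\end{lem}

\begin{proof}
It is enough to prove the first claim along a subsequence on which $g_n$ converges to some $g$ for the weak-$*$ topology of $L^\infty(\nu)$. If $m\ll\pi$ is a finite measure, then $mU\ll\pi$. We may thus pass to the limit in $m(g_n)\ge m(Ug_n)-m(e_n)$, which gives $m(g)\ge m(Ug)$. Hence $Ug\le g$ a.e., and $g$ is a.e.\ equal to the constant $\gamma=\lim\nu(g_n)$.

Iterating $g_n\ge Ug_n-e_n$ gives
\[
g_n(x)\ge U^kg_n(x)-\sum_{j<k}U^je_n(x)\ge\nu(U^kg_n)-\varepsilon_k(x)-\sum_{j<k}U^je_n(x).
\]
Let $n\to\infty$. The sum tends to $0$ by dominated convergence, and $\nu(U^kg_n)\to\gamma$ because $\nu U^k\ll\pi$. So $\liminf g_n(x)\ge\gamma-\varepsilon_k(x)$, and \eqref{eq:orey} gives the first claim.

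By dominated convergence, the negative part of $g_n-\nu(g_n)$ tends to $0$ in $L^1(\nu)$. This function has mean zero, so the second claim follows.
\end{proof}

\subsection{The recurrent case}\label{sec:rec}

We isolate the property of the conditioning that matters, since it will be used again in Section \ref{sec:mass}. By convention, $\|\N_x^F-\Q_x^{\phi_0}\|_t=1$ if $\N_x[F]=\infty$.

\begin{prop}\label{prop:main}
Assume $(H2)$. Let $F_n:\Omega\to[0,1]$ be measurable and $u_n(x)=\N_x[F_n]$. Assume that $u_n>0$ everywhere and that $u_n\to0$ in $\pi$-measure. Assume also that for every $t>0$ there are $\F_t$-measurable variables $Z_n\in[0,1]$ such that, for every $x$, $Z_n\to1$ $\N_x$-a.e.\ and
\begin{equation}\label{eq:key}
\N_x[GF_n]\ge\N_x\big[G\,Z_n\,(1-\e^{-X_t(u_n)})\big]\quad\text{for all $\F_t$-measurable }G\ge0.
\end{equation}
Then there are constants $c_n\to0$ such that, for every $t>0$,
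\begin{equation}\label{eq:concl}
\frac{u_n(x)}{c_n}\longrightarrow\phi_0(x)\quad\text{and}\quad\big\|\N_x^{F_n}-\Q_x^{\phi_0}\big\|_t\longrightarrow0\quad\text{in $\pi$-measure.}
\end{equation}
\end{prop}

\begin{proof}
Let $c_n$ be a median of $u_n/\phi_0$ under $\nu$. It is positive, it is finite for large $n$, and it tends to $0$. Set
\[
g_n=\min\Big(\frac{u_n}{c_n\phi_0},\,2\Big).
\]
Fix $t$ and $x$. Take $G=1$ in \eqref{eq:key}, and use $u_n\ge c_n\phi_0g_n$ and (B3). We get
\[
\frac{u_n(x)}{c_n\phi_0(x)}\ge P^{\phi_0}_tg_n(x)-\frac{\N_x[R_n]}{\phi_0(x)},
\qquad R_n=X_t(\phi_0g_n)-Z_n\,\frac{1-\e^{-c_nX_t(\phi_0g_n)}}{c_n}.
\]
We have $0\le R_n\le2X_t(\phi_0)$, which is $\N_x$-integrable. We also have
\[
R_n\le2(1-Z_n)X_t(\phi_0)+2c_nX_t(\phi_0)^2,
\]
which tends to $0$ a.e. Hence $\N_x[R_n]\to0$. Since $P_t^{\phi_0}g_n\le2$, it follows that $(P_t^{\phi_0}g_n-g_n)_+(x)\to0$. Integrating against $\e^{-t}dt$, we see that $(Ug_n-g_n)_+\to0$ pointwise.

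Lemma \ref{lem:rigid} applies. As $1$ is a median of $g_n$, and $g_n-\nu(g_n)\to0$ in probability, we have $\nu(g_n)\to1$. This gives the first part of \eqref{eq:concl}, and also
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}u_n(y)/c_n\ge\phi_0(y)\quad\text{for every }y\in E.
\end{equation}

From any subsequence, extract a further one along which $u_n(x)/c_n\to\phi_0(x)$ for $\pi$-a.e.\ $x$. Fix such an $x$. By \eqref{eq:key}, we have $\N_x^{F_n}\ge D_n\cdot\N_x$ on $\F_t$, with
\[
D_n=Z_n\,\frac{1-\e^{-X_t(u_n)}}{u_n(x)}.
\]
By \eqref{eq:fatou} and \eqref{eq:liminf}, $\liminf D_n\ge X_t(\phi_0)/\phi_0(x)$, and the right hand side has integral one. Lemma \ref{lem:sch} gives $\|\N_x^{F_n}-\Q_x^{\phi_0}\|_t\to0$ along the subsequence. This proves the second part of \eqref{eq:concl}.
\end{proof}

\begin{theo}[Universal local limit]\label{th:univ}
Assume $(H2)$. Let $(F_n)$ be hereditary weights such that $u_n(x)=\N_x[F_n]$ satisfies $\pi(u_n>0)>0$ and tends to $0$ in $\pi$-measure. Then \eqref{eq:concl} holds.
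\end{theo}

\begin{proof}
Lemma \ref{lem:her} gives \eqref{eq:key} with $Z_n=1$. For every $x$, we have $U(x,\{u_n>0\})>0$, so $\N_x[X_t(u_n)]>0$ for some $t$. Lemma \ref{lem:her} with $G=1$ then gives $u_n(x)>0$. Proposition \ref{prop:main} applies.
\end{proof}

\subsection{The transient case}\label{sec:transient}

Recurrence cannot be dispensed with.

\begin{prop}\label{prop:trans}
Assume $(H1)$, and that $0<\int_0^\infty M_tf(x)\,dt<\infty$ for some $f\ge0$ and all $x$. Consider the hereditary weights $F_n=1-\e^{-\sigma_f/n}$ and $F'_n=\ind_{\{\Hm>n\}}$. For every $x$, their $\N_x$-integrals tend to $0$, and for $t$ large enough,
\[
\liminf_{n\to\infty}\big\|\N_x^{F_n}-\N_x^{F'_n}\big\|_t>0.
\]
\end{prop}

\begin{proof}
We have $nF_n\uparrow\sigma_f$ and $\N_x[\sigma_f]=\int_0^\infty M_tf(x)\,dt$. So $\N_x[F_n]\to0$, and $\N_x^{F_n}$ converges in total variation to $\sigma_f\cdot\N_x/\N_x[\sigma_f]$. By $(H1)$, this limit charges $\{X_t=0\}$ for large $t$. For $n\geq t$, the measure $\N_x^{F_n'}$ does not.
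\end{proof}

For a superdiffusion which dies out, either $(H2)$ or the assumption of Proposition \ref{prop:trans} holds, see Remark \ref{rem:dich}. In that setting, universality is thus equivalent to recurrence.

\section{Conditioning on the value of the total mass}\label{sec:mass}

In this section the branching mechanism is quadratic, as in \cite{DH}. We fix a bounded measurable $f\ge0$ and write $\sigma=\sigma_f$. Under $(H1)$, $\sigma$ is finite $\N_x$-a.e.\ and $\P_\mu$-a.s. The event $\{\sigma\in B\}$ is not hereditary in general. We shall recover \eqref{eq:key} from a monotonicity property of the law of $\sigma$.

\begin{lem}\label{lem:cm}
Assume $(H1)$. For every $x$, the measure $\N_x[\sigma\in dr]$ on $(0,\infty)$ has a completely monotone density. In particular this density is non-increasing, and it is either identically zero or everywhere positive.
\end{lem}

This is suggested by the reversibility of the Brownian snake, due to Le Gall \cite{LG}, since $\sigma$ is then an excursion length. A direct proof is given at the end of the section.

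\begin{theo}\label{th:mass}
Assume $(H1)$, $(H2)$ and $\pi(f)>0$. Let $r_n\to\infty$, and let $B_n\subset[r_n,\infty)$ be Borel sets of positive Lebesgue measure. Then \eqref{eq:concl} holds for $F_n=\ind_{\{\sigma\in B_n\}}$.
\end{theo}

\begin{proof}
Let $u_n(y)=\N_y[\sigma\in B_n]$. Then $u_n(y)\le\N_y[\sigma\geq r_n]\to0$. Since $\pi(f)>0$, we have $\N_y[\sigma]>0$, so $u_n(y)>0$ by Lemma \ref{lem:cm}. The same Lemma gives
\begin{equation}\label{eq:shift}
\N_y[\sigma+c\in B_n]\ge u_n(y)\quad\text{for }0\le c<r_n.
\end{equation}

Under $\P_\mu$, write $\sigma=\sum_i\sigma^i$ according to (B1). Let $0\le c<r_n/4$. On $\{\sigma+c\in B_n\}$, an index $i$ such that $\sigma-\sigma^i<r_n/4$ satisfies $\sigma^i>r_n/2$, so there is at most one such index. The Palm formula for Poisson measures and \eqref{eq:shift} give
\[
\P_\mu(\sigma+c\in B_n)\ge\E_\mu\Big[\sum_i\ind_{\{\sigma+c\in B_n,\ \sigma-\sigma^i<r_n/4\}}\Big]\ge\P_\mu(\sigma<r_n/4)\,\mu(u_n).
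\]
Apply this with $\mu=X_t$ and $c=\int_0^tX_s(f)\,ds$, and use (B2). Since $z\ge1-\e^{-z}$, we obtain \eqref{eq:key} with
\[
Z_n=\ind_{\{\int_0^tX_s(f)\,ds<r_n/4\}}\;\P_{X_t}(\sigma<r_n/4).
\]
These variables tend to $1$, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cm}]
A complete Bernstein function is a Bernstein function whose L\'evy measure has a completely monotone density. This class is stable under composition, and under positive mixtures and pointwise limits when they are finite \cite[Chapters 6 and 7]{SSV}. It contains the identity and the functions $\chi_\varepsilon(z)=z/(1+\varepsilon z)$.

For $\lambda>0$, the function $z_t(x)=\N_x[1-\exp(-\lambda\int_0^tX_s(f)\,ds)]$ solves the Log Laplace equation
\begin{equation}\label{eq:LL}
z_t+\int_0^tM_{t-s}(\alpha z_s^2)\,ds=\lambda\int_0^tM_sf\,ds.
\end{equation}
Let $(M^\varepsilon_t)$ be the Feynman--Kac semigroup with $\beta$ replaced by $\beta+\alpha/\varepsilon$. Define $z^{\varepsilon,0}=0$ and
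\[
z_t^{\varepsilon,k+1}=\int_0^tM^\varepsilon_{t-s}\Big(\lambda f+\frac\alpha\varepsilon\,\chi_\varepsilon(z_s^{\varepsilon,k})\Big)\,ds.
\]
By induction, $\lambda\mapsto z^{\varepsilon,k}_t(x)$ is a complete Bernstein function. As $\chi_\varepsilon$ is increasing and bounded, $z^{\varepsilon,k}$ increases to a fixed point $z^\varepsilon$, which is bounded on bounded time intervals.

We have $(z-\chi_\varepsilon(z))/\varepsilon=z^2/(1+\varepsilon z)$. Hence $z^\varepsilon$ solves \eqref{eq:LL} with $z^2$ replaced by $z^2/(1+\varepsilon z)$. In particular $z_t$ and $z_t^\varepsilon$ are both bounded by $\lambda\int_0^tM_sf\,ds$. The two nonlinearities differ by at most $\varepsilon z^3$, so Gronwall's lemma gives $z^\varepsilon\to z$ as $\varepsilon\to0$. Therefore $\lambda\mapsto z_t(x)$ is a complete Bernstein function.

The same is true of its limit as $t\to\infty$,
\[
\N_x[1-\e^{-\lambda\sigma}]=\int_{(0,\infty)}(1-\e^{-\lambda r})\,\N_x[\sigma\in dr],
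\]
which is finite, being at most $v_1(x)+z_1(x)$. We conclude by uniqueness of the L\'evy measure.
\end{proof}

\section{The Q-process of a superdiffusion}\label{sec:diff}

\subsection{Setting}

In this section $E$ is a domain of $\R^d$, $x_0$ is a fixed point of $E$, and
\[
\mL=\frac12\sum_{i,j}a_{ij}\partial_{ij}+\sum_ib_i\partial_i,\qquad\mA=\mL-\beta.
\]
The matrix $a$ is positive definite, $a$ and $b$ are locally $C^{1,\eta}$, $\alpha$ and $\beta$ are locally H\"older continuous, $\alpha>0$, and $\beta$ is bounded from below. The motion $Y$ is killed when it leaves $E$.

The superdiffusion is constructed by Engl\"ander and Pinsky \cite{EP}. For continuous $f\geq0$ with compact support, $\E_\mu[\e^{-X_t(f)}]=\e^{-\mu(V_tf)}$. Here $V_tf$ is the minimal non-negative solution of
\begin{equation}\label{eq:pde}
\partial_tv=\mA v-\alpha v^2
\end{equation}
with initial value $f$. We have $\P_\mu(\Hm\le t)=\e^{-\mu(v_t)}$ with $v_t=\sup_fV_tf$. We now list the analytic tools that we use.

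\smallskip
\emph{Criticality theory} \cite[Chapter 4]{Pi}. The equation $\mA h=-\lambda h$ has a positive solution if and only if $\lambda\le\lambda_0$. There is a positive $h$ with $\mA h\le0$ if and only if $\lambda_0\ge0$. In that case $\mA$ is either subcritical, that is, it has a finite Green function, or critical. If $\mA$ is critical, then $\lambda_0=0$, all positive $h$ with $\mA h\le0$ are multiples of one solution $\phi_0$, and the diffusion with generator $\mA(\phi_0\,\cdot)/\phi_0$ is recurrent. In particular $M_t\phi_0=\phi_0$. If $\mA$ is subcritical, $h>0$ and $\mA h=0$, the diffusion with generator $\mA(h\,\cdot)/h$ is transient. Finally, $\lambda_0$ is the limit of the Dirichlet principal eigenvalues along an exhaustion of $E$. Hence, for every ball $B\subset E$,
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac1t\log M_t\ind_B(x)\ge-\lambda_0.
\end{equation}

\emph{Harnack inequality} \cite{KS}. Let $u\ge0$ solve $\partial_tu=\mA u-cu$ on $(t_0,t_2]\times E$, let $t_0<t_1<t_2$, and let $K\subset E$ be compact. Then
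\begin{equation}\label{eq:harnack}
\sup_Ku(t_1,\cdot)\le C\inf_Ku(t_2,\cdot).
\end{equation}
The constant depends on $K$ and on local bounds for $c$, for the coefficients and for the ellipticity. It is uniform when $t_1-t_0$ is bounded away from $0$ and $t_2-t_1$ stays in a compact subset of $(0,\infty)$.

\smallskip
\emph{Keller--Osserman bound.} Suppose that $\alpha\ge m>0$ on a closed ball $B\subset E$ with center $y$ and radius $\rho$. Let $z$ be continuous on $[0,T]\times B$ and satisfy $\partial_tz\le\mA z-\alpha z^2$ wherever $z>0$. Then
\begin{equation}\label{eq:KO}
z(t,y)\le(C+1/t)/m,\qquad\text{and}\quad z(t,y)\le C/m\ \text{ if }z(0,\cdot)=0.
\end{equation}
Here $C$ depends only on $\rho$ and on bounds for $a$, $b$, $\beta$ on $B$. Indeed, with $\zeta(x)=C'(\rho^2-|x-y|^2)^{-2}$ and $C'$ large, both $\zeta/m$ and $(\zeta+1/t)/m$ are supersolutions which blow up on $\partial B$.

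\smallskip
By \eqref{eq:KO} and interior estimates, $v$ is a classical solution of \eqref{eq:pde} on $(0,\infty)\times E$. It is positive and non-increasing in $t$. We shall consider two more assumptions.

\medskip\noindent
$(H3)$ \textbf{$E=\R^d$, $a$ is uniformly elliptic, and $a$, $b$, $\beta$ are bounded.}

\medskip\noindent
$(H4)$ \textbf{The positive solutions of $\mA h=-\lambda_0h$ are the multiples of one function $\phi_0$.}
\medskip

Under $(H3)$, when $c$ is bounded, the constant in \eqref{eq:harnack} is the same for all closed balls $K$ of radius one.

\subsection{Existence of the Q-process}

We first describe the possible limits. Call \emph{profile} a positive solution $u$ of $\partial_su=\mA u$ on $\R\times E$ which is non-increasing in $s$.

\begin{lem}\label{lem:profile}
Assume $(H1)$. Every sequence tending to infinity has a subsequence $(T_n)$ such that $v_{T_n+s}(x)/v_{T_n}(x_0)$ converges, locally uniformly on $\R\times E$, to a profile $u(s,x)$. Suppose moreover that
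\begin{equation}\label{eq:inv}
M_t\,u(-t,\cdot)=u(0,\cdot).
\end{equation}
Then, for every compactly supported $\mu\ne0$, the law $\P_\mu(\,\cdot\mid\Hm>T_n)$ converges in total variation on $\F_t$ to the law with density $X_t(u(-t,\cdot))/\mu(u(0,\cdot))$ with respect to $\P_\mu$.
\end{lem}

\begin{proof}
The function $v$ solves $\partial_tv=\mA v-cv$ with $c=\alpha v$. By Dini's theorem, $c$ tends to $0$ locally uniformly as $t\to\infty$. For $s\ge-k$, $x$ in a compact set and $T$ large, monotonicity and \eqref{eq:harnack} give
\[
v_{T+s}(x)\le v_{T-k}(x)\le C\,v_T(x_0).
\]
Interior estimates then provide a convergent subsequence. The limit $u$ solves $\partial_su=\mA u$, it is non-increasing in $s$, and $u(0,x_0)=1$. By \eqref{eq:harnack}, $u(s,\cdot)>0$ for $s>0$, hence for all $s$.

By the Markov property, the conditioned law has density
\[
\frac{1-\e^{-X_t(v_{T_n-t})}}{1-\e^{-\mu(v_{T_n})}}
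\]
on $\F_t$. The denominator is equivalent to $v_{T_n}(x_0)\,\mu(u(0,\cdot))$. We conclude with \eqref{eq:fatou} and Lemma \ref{lem:sch}.
\end{proof}

\begin{rem}\label{rem:dich}
A profile satisfies $\mA u(s,\cdot)\le0$. So $(H1)$ implies $\lambda_0\geq0$. If $\mA$ is critical, then $(H2)$ holds, with $\pi$ equivalent to the Lebesgue measure. If $\mA$ is subcritical, the assumption of Proposition \ref{prop:trans} holds for the indicator function of a small ball.
\end{rem}

\begin{lem}\label{lem:inv}
Assume $(H3)$. Every profile satisfies $u(s,x)\le C\e^{C|x|}u(s,x_0)$ and \eqref{eq:inv}. In particular, if $h>0$ and $\mA h=-\lambda h$ with $\lambda\ge0$, then $h$ grows at most exponentially and $M_th=\e^{-\lambda t}h$.
\end{lem}

\begin{proof}
Let $k=\lceil|x-x_0|\rceil$. Applying \eqref{eq:harnack} $k$ times gives $u(s,x)\le C^ku(s+k,x_0)\le C^ku(s,x_0)$. Since $\sup_{r\le t}|Y_r|$ has Gaussian tails, the local martingale $\e^{-\int_0^r\beta(Y_s)ds}u(-r,Y_r)$ is a martingale, which gives \eqref{eq:inv}. For the last claim, take $u(s,x)=\e^{-\lambda s}h(x)$.
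\end{proof}

The next Lemma says that positive solutions are almost log-convex in time. The use of the Harnack inequality to compare a solution with its time shift goes back to Kor\'anyi and Taylor \cite{KT} and Pinchover \cite{Pv}, see also Lin and Zhang \cite{LZ}. These authors consider solutions defined for all negative times. We also need a finite time interval.

\begin{lem}\label{lem:convex}
Assume $(H3)$ and fix $\tau>0$. There is a constant $C_\tau$ with the following property. Let $n\ge2$ and $\ell>n(\tau+1)$, and let $u>0$ solve $\partial_tu=\mA u$ on $(T-\ell,T]\times\R^d$. Then, for every $x$, the ratio $r(t)=u(t-\tau,x)/u(t,x)$ satisfies
\[
r(T-\tau)\ge r(T)-\frac{C_\tau}{n-1}.
\]
\end{lem}

\begin{proof}
Let $C_\tau$ be the constant in \eqref{eq:harnack} for unit balls, with $c=0$, $t_1-t_0=1$ and $t_2-t_1=\tau$. Set $Su(t,\cdot)=u(t-\tau,\cdot)/C_\tau$. If $u$ is a non-negative solution on $(t_0,T]$, then $Su$ and $(I-S)u$ are non-negative solutions on $(t_0+\tau+1,T]$. It follows that
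\[
p_j=\binom nj\frac{S^j(I-S)^{n-j}u(T,x)}{u(T,x)},\qquad0\le j\le n,
\]
is a probability distribution. Let $m_k=S^ku(T,x)/u(T,x)$. The binomial identities give $\sum jp_j=nm_1$ and $\sum j(j-1)p_j=n(n-1)m_2$. The variance is non-negative, so $(n-1)m_2+m_1\ge nm_1^2$, and
\[
\frac{m_2}{m_1}\ge m_1-\frac1{n-1}.
\]
It remains to note that $r(T)=C_\tau m_1$ and $r(T-\tau)=C_\tau m_2/m_1$.
\end{proof}

\begin{theo}\label{th:exist}
Assume $(H1)$, and either
\begin{itemize}
\item[(i)] $\mA$ is critical, or
\item[(ii)] $(H3)$ and $(H4)$ hold, and $\lambda_0=0$.
\end{itemize}
Then $v_{T+s}(x)/v_T(x_0)\to\phi_0(x)/\phi_0(x_0)$ locally uniformly on $\R\times E$. For every compactly supported $\mu\ne0$ and every $t>0$,
\[
\big\|\P_\mu(\,\cdot\mid\Hm>T)-\Q_\mu^{\phi_0}\big\|_t\;\xrightarrow[T\to\infty]{}\;0.
\]
\end{theo}

\begin{proof}
In both cases $M_t\phi_0=\phi_0$. By Lemma \ref{lem:profile}, it is enough to show that every profile $u$ is a constant multiple of $\phi_0$.

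In case (i), the inequality $\mA u(s,\cdot)\le0$ forces $u(s,\cdot)$ to be a multiple of $\phi_0$. Then $\partial_su=\mA u=0$.

In case (ii), fix $(s,x)$ and let $\rho=u(s-1,x)/u(s,x)\ge1$. Lemma \ref{lem:convex} with $\tau=1$ and $n\to\infty$ gives $u(s-k-1,x)\ge\rho^{k+1}u(s,x)$ for all $k\geq0$. By \eqref{eq:harnack}, $u(s-k,\cdot)\ge C^{-1}\rho^{k+1}u(s,x)$ on the unit ball $B$ centered at $x$. By Lemma \ref{lem:inv},
\[
u(s,x)=M_k\,u(s-k,\cdot)(x)\ge C^{-1}\rho^{k+1}\,u(s,x)\,M_k\ind_B(x).
\]
As $\lambda_0=0$, \eqref{eq:lower} forces $\rho=1$. Being monotone in $s$, the function $u$ does not depend on $s$. We conclude with $(H4)$.
\end{proof}

\subsection{Non-existence of the Q-process}

We now let $\alpha$ alternate between two behaviors on larger and larger annuli, so that the long-lived lineages are attracted in turn by two different regions. Oscillating coefficients were used by Kesten \cite{Ke95} to build a killed Markov chain with no Yaglom limit. We take $x_0=0$.

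\begin{theo}\label{th:non}
Assume $(H3)$. Let $h_1$ and $h_2$ be non-proportional positive functions with $\mA h_1=0$ and $\mA h_2=-\lambda h_2$, where $\lambda\ge0$. There is a smooth $\chi:\R^d\to[0,1]$ such that, for
\begin{equation}\label{eq:alpha}
\alpha=\frac{\chi}{h_1}+\frac{1-\chi}{h_2},
\end{equation}
$(H1)$ holds and the law of $X_1$ under $\P_{\delta_0}(\,\cdot\mid\Hm>T)$ has no weak limit as $T\to\infty$.
\end{theo}

We write $v^\chi$ for the function $v$ associated with \eqref{eq:alpha}. The next two Lemmas are stated under the assumptions of the Theorem. Their proofs are given in Section \ref{sec:proofs}.

\begin{lem}\label{lem:asym}
If $\chi=1$ outside a compact set, then $Tv^\chi_T(x)\to h_1(x)$ for every $x$. If $\chi=0$ outside a compact set, then $Tv_T^\chi(x)\to h_2(x)$ when $\lambda=0$, and $T^{-1}\log v^\chi_T(x)\to-\lambda$ when $\lambda>0$.
\end{lem}

\begin{lem}\label{lem:loc}
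For fixed $T$ and $x$, the supremum of $|v_T^\chi(x)-v_T^{\chi'}(x)|$ over all pairs $(\chi,\chi')$ which agree on $B(0,R)$ tends to $0$ as $R\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:non}]
Let $h=h_1+h_2$. For any $\chi$ we have $\alpha h\ge1$ and $\mA h\le0$, so $h/t$ is a supersolution of \eqref{eq:pde}. By minimality $v^\chi_t\le h/t$, and $(H1)$ holds.

If $\lambda=0$, choose $x_1$ such that the numbers $\rho_i=h_i(x_1)/h_i(0)$ differ. By symmetry we may assume $\rho_1<\rho_2$. If $\lambda>0$, set $x_1=0$, $\rho_1=1$ and $\rho_2=\e^\lambda$. Fix $\rho_1<\rho'<\rho''<\rho_2$, and define
\[
J_T(\chi)=\frac{v^\chi_{T-1}(x_1)}{v_T^\chi(0)}.
\]
By Lemma \ref{lem:asym}, $J_T(\chi)\to\rho_1$ if $\chi=1$ outside a compact set, and $\limsup J_T(\chi)\ge\rho_2$ if $\chi=0$ outside a compact set.

We construct $\chi_k$, $T_k$ and $R_k$ by induction, starting from $\chi_0=0$ and $R_0=1$. Choose $\chi_k$ equal to $\chi_{k-1}$ on $B(0,R_{k-1})$, and equal outside a compact set to $1$ if $k$ is odd and to $0$ if $k$ is even. Then choose $T_k\ge k+1$ such that
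\begin{equation}\label{eq:osc}
J_{T_k}(\chi_k)<\rho'\ \text{ if $k$ is odd},\qquad J_{T_k}(\chi_k)>\rho''\ \text{ if $k$ is even}.
\end{equation}
By Lemma \ref{lem:loc}, there is $R_k\ge R_{k-1}+1$ such that \eqref{eq:osc} remains true for every function equal to $\chi_k$ on $B(0,R_k)$. The limit $\chi=\lim\chi_k$ satisfies \eqref{eq:osc} for all $k$.

Apply Lemmas \ref{lem:profile} and \ref{lem:inv} to $(T_{2k+1})$ and to $(T_{2k})$. We obtain profiles $u$ and $u'$ with $u(-1,x_1)\le\rho'<\rho''\le u'(-1,x_1)$. The conditioned law of $X_1$ has two limit points, with densities $X_1(u(-1,\cdot))$ and $X_1(u'(-1,\cdot))$. The function $f=u(-1,\cdot)-u'(-1,\cdot)$ is continuous and non-zero. Both $f$ and $\alpha$ grow at most exponentially, by Lemma \ref{lem:inv} and by \eqref{eq:harnack} applied to $h_1$ and $\e^{-\lambda s}h_2$. The second moment formula gives
\[
\mathrm{Var}_{\delta_0}\big(X_1(f)\big)=2\int_0^1M_s\big(\alpha\,(M_{1-s}f)^2\big)(0)\,ds\in(0,\infty).
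\]
So the two limit points are different.
\end{proof}

\begin{cor}\label{cor:iff}
Assume $(H3)$ and $\lambda_0\ge0$. The Q-process exists for every $\alpha$ satisfying $(H1)$ if and only if $\lambda_0=0$ and $(H4)$ holds.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{th:exist}. If $\lambda_0=0$ and $(H4)$ fails, apply Theorem \ref{th:non} with $\lambda=0$. If $\lambda_0>0$, apply it with $\lambda=\lambda_0$.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:asym} and \ref{lem:loc}}\label{sec:proofs}

We start with a comparison. Assume $(H3)$, and let $h>0$ satisfy $\mA h=-\lambda h$ with $\lambda\ge0$. By Lemma \ref{lem:inv}, the diffusion with generator $\mL^h=\lambda+\mA(h\,\cdot)/h$ is conservative. Following \cite{EP}, note that $y=v/h$ turns \eqref{eq:pde} into
\[
\partial_ty=\mL^hy-\lambda y-\alpha h\,y^2.
\]
Suppose that $0<m\le\alpha h\le m'<\infty$. The minimal solution with constant initial value $n$ is bounded. By the maximum principle, it lies between the solutions of the two ordinary differential equations in which $\alpha h$ is replaced by $m'$ and by $m$. Letting $n\to\infty$ gives
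\begin{equation}\label{eq:comp}
\frac{g_\lambda(t)}{m'}\le\frac{v_t}h\le\frac{g_\lambda(t)}m,\qquad g_\lambda(t)=\frac\lambda{\e^{\lambda t}-1},\quad g_0(t)=\frac1t.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:asym}]
Let $h=h_1$ in the first case and $h=h_2$ in the second. Then $\alpha h=1$ outside a compact set $K$, so \eqref{eq:comp} holds for some $m$ and $m'$. This proves the exponential estimate.

Now suppose $\mA h=0$. The operator $\mA$ has two non-proportional positive supersolutions, so it is subcritical. The diffusion with generator $\mL^h$, whose law we denote by $\rP^h_x$, is therefore transient. With $y=v/h$, the function $z_t=ty_t-1$ is bounded and solves
\[
\partial_tz=\mL^hz-yz+(1-\alpha h)\,t\,y^2.
\]
By \eqref{eq:comp}, $y_t\ge c/t$ with $c=1/m'$, and the last term is bounded in absolute value by $C\ind_K/t$. The Feynman--Kac formula between times $1$ and $T$ gives
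\[
|z_T(x)|\le CT^{-c}+C\int_1^T\Big(\frac sT\Big)^c\,\rP^h_x(Y_{T-s}\in K)\,\frac{ds}s.
\]
The integral is at most $\int_0^1r^{c-1}\,\rP_x^h(Y_{T(1-r)}\in K)\,dr$. It tends to $0$ by transience and dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Let $f\ge0$ be continuous with compact support. Let $V$ and $V'$ be the minimal solutions of \eqref{eq:pde} with initial value $f$, associated with $\chi$ and $\chi'$. On $B(0,R)$, the difference $z=V-V'$ solves
\[
\partial_tz=\mA z-\alpha(V+V')z,\qquad z(0,\cdot)=0.
\]
In particular $\partial_tz\le\mA z-\alpha z^2$ where $z>0$. By Lemma \ref{lem:inv}, $\alpha\ge1/(h_1+h_2)\ge C^{-1}\e^{-CR}$ on $B(0,R)$. So \eqref{eq:KO} gives $z\le C\e^{CR}$ on the closed ball of radius $R-2$, at all times. For $|x|<R-2$, the Feynman--Kac formula yields
\[
z(T,x)\le C\e^{CR}\,\e^{T\|\beta\|_\infty}\,\rP_x\Big(\sup_{s\le T}|Y_s|\ge R-2\Big).
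\]
The probability has a Gaussian decay in $R$. So the bound tends to $0$, and it does not depend on $f$, $\chi$ or $\chi'$. Take the supremum over $f$, then exchange $\chi$ and $\chi'$.
\end{proof}

\subsection{Convergence of the Williams measures}

We assume $(H3)$ and:

\medskip\noindent
$(H5)$ \textbf{$\alpha$ lies between two positive constants, and either}
\begin{itemize}
\item[(a)] \textbf{$\lambda_0>0$ and $t^{-1}\log\|M_t1\|_\infty\to-\lambda_0$, or}
\item[(b)] \textbf{$\lambda_0=0$ and $\phi_0$ lies between two positive constants.}
\end{itemize}

\begin{rem}\label{rem:H5}
The limit in (a) holds if $\phi_0$ lies between two positive constants. It also holds, whatever $\phi_0$, if $\mL=\frac12\nabla\cdot a\nabla$. Indeed $\lambda_0$ is then the bottom of the $L^2$ spectrum of $-\mA$, and $M_1$ is bounded from $L^2$ to $L^\infty$. Splitting the constant function $1$ along the ball $B(x,Rt)$ gives, for $t\geq1$,
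\[
M_t1(x)\le C\e^{-\lambda_0t}(Rt)^{d/2}+\e^{t\|\beta\|_\infty}\,\rP_x(|Y_t-x|\ge Rt).
\]
For $R$ large, the last term is at most $C\e^{-\lambda_0t}$. The lower bound is \eqref{eq:lower}.
\end{rem}

Under $(H3)$ and $(H5)$, the canonical measures are those of \cite{DH}. By \eqref{eq:KO}, $v_t$ is bounded for every $t>0$. The function $w=-\partial_tv\geq0$ solves
\begin{equation}\label{eq:w}
\partial_tw=\mA w-2\alpha v\,w.
\end{equation}
For $t\ge2$, \eqref{eq:harnack} gives
\begin{equation}\label{eq:wv}
w_t\le C\int_{t+1}^{t+2}w_s\,ds\le Cv_t.
\end{equation}
For bounded $\F_t$-measurable $G$, we have $\N_x[G\,\ind_{\{\Hm>T\}}]=\N_x[G(1-\e^{-X_t(v_{T-t})})]$. By \eqref{eq:wv}, we may differentiate this identity for $T>t+2$. The version of $\N_x^{(T)}=\N_x[\,\cdot\mid\Hm=T]$ which is continuous in $T$ is thus given by
\begin{equation}\label{eq:wdens}
\frac{d\N_x^{(T)}}{d\N_x}\Big|_{\F_t}=\frac{X_t(w_{T-t})}{w_T(x)}\,\e^{-X_t(v_{T-t})}.
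\end{equation}
The positivity of $w_T$ will be seen in the next proof.

\begin{theo}\label{th:will}
Assume $(H3)$--$(H5)$. Then $(H1)$ holds. For every $x$, every compactly supported $\mu\neq0$ and every $t>0$, we have as $T\to\infty$
\[
\big\|\N_x^{(T)}-\Q_x^{\phi_0}\big\|_t\to0\qquad\text{and}\qquad\big\|\P_\mu(\,\cdot\mid\Hm>T)-\Q_\mu^{\phi_0}\big\|_t\to0.
\]
\end{theo}

\begin{proof}
For $2\le s\le t$, the Feynman--Kac formula for \eqref{eq:w} gives
\begin{equation}\label{eq:FK}
\exp\Big(-2\|\alpha\|_\infty\int_s^t\|v_r\|_\infty\,dr\Big)\,M_{t-s}w_s\le w_t\le M_{t-s}w_s.
\end{equation}

\emph{Step 1: rough bounds.} In case (a), we have
\[
\|v_t\|_\infty\le\|v_1\|_\infty\|M_{t-1}1\|_\infty=\e^{-\lambda_0t+o(t)}.
\]
This gives $(H1)$, and shows that the exponential factor in \eqref{eq:FK} is bounded from below. The function $w_2$ is not identically zero, since otherwise $v_t$ would be constant for $t\geq2$. By \eqref{eq:lower}, \eqref{eq:wv} and \eqref{eq:FK}, we get $w_t>0$ for $t>2$ and $\log w_t(x)=-\lambda_0t+o(t)$. We set $\ell=T/2$.

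In case (b), \eqref{eq:comp} gives $c/t\le v_t\le C/t$, hence $(H1)$. Choose $s_0\in(0,1)$ such that $v_{s_0}-v_1\ge1$ everywhere. For each $x$ there is $s\in[s_0,1]$ with $w_s(x)\ge1$, so $\inf w_2>0$ by \eqref{eq:harnack}. Moreover $M_t1\ge\inf\phi_0/\sup\phi_0$. By \eqref{eq:wv} and \eqref{eq:FK}, we get $\log w_t(x)=O(\log t)$. We set $\ell=\sqrt T$.

In both cases, for fixed $x$ and as $T\to\infty$,
\begin{equation}\label{eq:window}
\ell\,\|v_{T-\ell}\|_\infty\to0\qquad\text{and}\qquad\sup_{|t-T|\le\ell}|\log w_t(x)+\lambda_0t|=o(\ell).
\end{equation}

\emph{Step 2: ratios in time.} We deduce a ratio limit from an exponential rate, in the spirit of Kingman and Orey \cite{KO}. Fix $x$ and $\tau>0$. Let $u(t,\cdot)=M_{t-T+\ell}\,w_{T-\ell}$ for $t>T-\ell$. This is a positive solution of $\partial_tu=\mA u$. By \eqref{eq:FK} and \eqref{eq:window}, $u(t,x)/w_t(x)\to1$ uniformly for $|t-T|<\ell$.

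Let $r(t)=u(t-\tau,x)/u(t,x)$. By Lemma \ref{lem:convex}, $r(t-\tau)\ge r(t)-C/\ell$ for $|t-T|\le\ell/2$, where $C$ does not depend on $T$. Let $\varepsilon<1/(2\tau)$ and $k=\lfloor\varepsilon\ell\rfloor$. For $0\le j\le k$,
\[
r(T-j\tau)\ge r(T)-C\varepsilon\qquad\text{and}\qquad r(T+j\tau)\le r(T)+C\varepsilon.
\]
On the other hand, by \eqref{eq:window}, the two products
\[
\prod_{j=0}^{k-1}r(T-j\tau)=\frac{u(T-k\tau,x)}{u(T,x)},\qquad\prod_{j=1}^kr(T+j\tau)=\frac{u(T,x)}{u(T+k\tau,x)}
\]
are both equal to $\e^{\lambda_0\tau k+o(k)}$. Taking $k$-th roots gives $\limsup|r(T)-\e^{\lambda_0\tau}|\le C\varepsilon$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:ratio}
\frac{w_{T-\tau}(x)}{w_T(x)}\longrightarrow\e^{\lambda_0\tau}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:harnack} and \eqref{eq:ratio}, the functions $w_{T+s}(x)/w_T(x_0)$ are locally bounded on $\R\times\R^d$, uniformly for large $T$. By interior estimates they form a relatively compact family. A limit point solves $\partial_su=\mA u$, and by \eqref{eq:ratio} it has the form $\e^{-\lambda_0s}h(x)$, with $h\geq0$ and $h(x_0)=1$. Then $h>0$ by \eqref{eq:harnack}, and $(H4)$ gives
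\[
\frac{w_{T+s}(x)}{w_T(x_0)}\longrightarrow\e^{-\lambda_0s}\,\frac{\phi_0(x)}{\phi_0(x_0)}\quad\text{locally uniformly.}
\]
By Fatou's lemma, and since $\|v_T\|_\infty\to0$, the lower limit of the density \eqref{eq:wdens} is at least $\e^{\lambda_0t}X_t(\phi_0)/\phi_0(x)$. This has integral one by Lemma \ref{lem:inv}, so Lemma \ref{lem:sch} gives the first claim. Since $v_T=\int_T^\infty w_s\,ds$, the ratio $v_{T+s}(x)/v_T(x_0)$ has the same limit as the ratio for $w$. Lemma \ref{lem:profile} gives the second claim.
\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{Countably many types}

Let $E$ be countable and let the mean semigroup be irreducible. Under $(H2)$, every point is an atom of $\pi$. So the limits in Theorems \ref{th:univ} and \ref{th:mass} hold for every starting type.

The same is true for trees. Consider a Galton--Watson tree with types in $E$, with law $\rP_x$ when the root has type $x$. Assume that its mean matrix $M$ is irreducible and $1$-recurrent: the series $\sum_kM^k(x,x)z^k$ has radius of convergence one and diverges at $z=1$. There is then a positive vector $\phi_0$ with $M\phi_0=\phi_0$, and the Markov matrix $P^{\phi_0}$ is recurrent \cite[Chapter 6]{Se}. Let $X_k$ be the counting measure of the types in generation $k$. Kesten's tree is defined by the density $X_k(\phi_0)/\phi_0(x)$ on the first $k$ generations.

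\begin{cor}
Let $(A_n)$ be events such that a tree is in $A_n$ as soon as the subtree of descendants of one of its vertices is in $A_n$. Assume $0<\rP_x(A_n)\to0$ for all $x$. Then, for every $x$ and $k$, the law of the first $k$ generations under $\rP_x(\,\cdot\mid A_n)$ converges in total variation to their law in Kesten's tree.
\end{cor}

\begin{proof}
Let $u_n(y)=\rP_y(A_n)$. Given the first $k$ generations, with $X_k=\sum_i\delta_{y_i}$, the probability of $A_n$ is at least $1-\prod_i(1-u_n(y_i))\ge1-\e^{-X_k(u_n)}$. This is \eqref{eq:key}, with $\rP_x$ in place of $\N_x$ and $Z_n=1$. The proofs of Lemma \ref{lem:rigid} and Proposition \ref{prop:main} apply unchanged to the kernel $U=\sum_{k\ge1}2^{-k}(P^{\phi_0})^k$, which is recurrent and has positive entries.
\end{proof}

With a single type, this is Theorem 2.1 of He \cite{He}.

\subsection{The superdiffusion}\label{sec:exdiff}

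Let $\mL=\frac12\Delta$ on $\R^d$ with $d\ge2$. Let $\beta$ have compact support, with $\lambda_0=0$, and let $\alpha$ lie between two positive constants. Then $(H4)$ holds \cite{Mu}. The function $\phi_0$ is bounded away from $0$, except when $d\ge3$ and $\mA$ is critical, in which case $\phi_0(x)$ is of order $|x|^{2-d}$ at infinity. So $\phi_0$ is never both square integrable and bounded away from $0$, and the assumptions of \cite{DH} for the Q-process never hold.

Let us check $(H1)$. If $\inf\phi_0>0$, then $C\phi_0/t$ is a supersolution of \eqref{eq:pde} for large $C$, so $v_t\le C\phi_0/t$. In the remaining case, the limit $v_\infty$ solves $\mA v_\infty=\alpha v_\infty^2$. By \eqref{eq:KO} and scaling, it tends to $0$ at infinity. It is subharmonic outside a ball, so $v_\infty<C\phi_0$ for some $C$. Then $C\phi_0-v_\infty$ is a positive supersolution of a critical operator, hence a solution. This gives $v_\infty=0$.

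By Theorem \ref{th:exist}, the Q-process exists in all these cases, and its spine is the Brownian motion with drift $\nabla\log\phi_0$. They correspond to the critical and diffusive phases of the polymer model of \cite{CKMV}, while \cite{DH} relates its own setting to the globular phase. Theorem \ref{th:will} applies as well when $\phi_0$ is bounded above and away from $0$, that is, when $d\ge3$ and $\mA$ is subcritical, or $d=2$ and $\mA$ is critical.

\medskip

Finally, let $E=\R$, $\beta=0$ and
\[
\mL=\frac12\frac{d^2}{dx^2}+\tanh(x)\frac d{dx}.
\]
The functions $h_1=2+\tanh$ and $h_2=2-\tanh$ are harmonic. Theorem \ref{th:non} provides a smooth $\alpha$ with values in $[1/3,1]$ such that the superprocess dies out and has no Q-process. Here $\lambda_0=1/2$, and $(H4)$ holds with $\phi_0=1/\cosh$, but $M_t1=1$. So the growth condition in $(H5)$(a) cannot be removed from Theorem \ref{th:will}.

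\end{document}
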